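# Subexponential algorithms for node-weighted directed Steiner and feedback problems on planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider node-weighted network design in planar *digraphs*, where only k vertices of positive weight may be bought and the number of terminals is unrestricted. We solve the prize-collecting directed Steiner tree problem and the strongly connected Steiner subgraph problem exactly in time $n^{O(\sqrt k)}$. We then combine the second algorithm with planar duality and Mader's splitting-off theorem. This gives a deterministic algorithm for weighted Directed Feedback Vertex Set on planar digraphs with running time $2^{O(\sqrt k\log k)}n^{O(1)}$. The best previous bound was single-exponential in k. Under the Exponential Time Hypothesis our exponent is optimal up to the factor $\log k$.

## 1 Introduction

A node-weighted Steiner problem asks for a cheap set of vertices that connects given terminals. In general graphs such problems contain Set Cover, while in planar graphs they are much better behaved. Planarity also ties them to feedback problems, because deleting a vertex merges the faces around it. Destroying cycles in a plane graph therefore amounts to connecting its faces.

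This correspondence is useful in both directions for undirected graphs. For digraphs much less is known. A vertex of weight zero cannot be contracted into its neighbours, so the free part of the graph remains complicated even when the solution is small. Moreover, a planar digraph with a huge grid minor can be acyclic, so treewidth arguments do not apply directly.

We show that the directed problems nevertheless obey the square root phenomenon of planar algorithms: the exponent of the running time is about the square root of the size of the solution.

### 1.1 Previous work

Demaine, Hajiaghayi and Klein [7] gave a constant-factor approximation for node-weighted Steiner tree and forest in planar graphs. Byrka, Lewandowski and Moldenhauer [3] treated the prize-collecting versions. For the tree problem (NWPCST) they obtained a Lagrangian-multiplier-preserving 3-approximation and a $(2.88+\epsilon)$-approximation.

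Their second algorithm calls the 2.4-approximation of Berman and Yaroslavtsev [1] for the planar feedback problems of Goemans and Williamson [9]. That class also contains Directed Feedback Vertex Set (DFVS), where we must delete vertices to make a digraph acyclic. For directed Steiner tree with t terminals in a planar digraph, Friggstad and Mousavi [8] gave an $O(\log t)$-approximation.

Subexponential exact algorithms are known for undirected planar feedback problems, including Feedback Vertex Set [6] and Odd Cycle Transversal [11]. Chitnis, Feldmann, Hajiaghayi and Marx [5] solve the strongly connected Steiner subgraph problem (SCSS) in planar digraphs in time $2^{O(t)}n^{O(\sqrt t)}$. This is efficient only for few terminals.

DFVS can be solved in time $2^{O(k\log k)}n^{O(1)}$ on general digraphs [4] and in time $2^{O(\sqrt n)}$ on planar digraphs [2]. For planar digraphs, Lokshtanov, Saurabh and Xue [12] recently made the dependence on k single-exponential, and Sheng and Xiao [15] found a polynomial kernel. Table 1 collects these bounds.

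| Planar digraphs | Polynomial time | Exact, at most k bought vertices |
|---|---|---|
| Steiner tree | $O(\log t)$-approximation [8] | $\mathbf{n^{O(\sqrt k)}}$, **also with penalties** |
| SCSS | $O(\log t)$-approximation, via [8] | $\mathbf{n^{O(\sqrt k)}}$ |
| DFVS | 2.4-approximation [1] | $2^{O(k)}n^{O(1)}$ [12], $\mathbf{2^{O(\sqrt k\log k)}n^{O(1)}}$ |

*Table 1. Bounds for directed problems on planar graphs. Bold entries are proved here.*

### 1.2 Our contribution

We first give an $n^{O(\sqrt k)}$ algorithm for the directed version of NWPCST. A solution is described by $O(k)$ *pieces*. Each piece carries ranks, and these turn reachability from the root into a local condition. The pieces are then separated by the Voronoi method of Marx and Pilipczuk [14], which we adapt in Appendix A.

The same algorithm solves node-weighted SCSS. The difficulty there is that paths from the root and paths to the root may cross many times. We show that they can be arranged in $O(k)$ essentially disjoint trees. This is done in Appendix B.

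Our main result is the $2^{O(\sqrt k\log k)}n^{O(1)}$ algorithm for planar DFVS. We pass to the dual SCSS instance and shrink it to $k^{O(1)}$ vertices. A polynomial size bound is already known from [15]. We also need to keep the weights and to avoid any increase of k, so we give a self-contained reduction. The distinction between plain vertices and saddles in this reduction also underlies the splitting step of [12].

Our results are exact and parameterized. We do not improve the approximation ratios in Table 1, and we leave open whether these directed problems have polynomial-time approximation schemes.

## 2 The $n^{O(\sqrt k)}$ algorithm

Let $G=(V,E)$ be a planar digraph with n vertices, weights $w:V\to\mathbb Q_{\ge0}$ and a root r. Vertices of weight zero are *free* and the others are *paid*. For a set X of paid vertices, $G_X$ is the subgraph induced by X and all free vertices. The root and the terminals are free.

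- In the **tree version**, each terminal v has a penalty $\pi_v\in\mathbb Q_{\ge0}\cup\{\infty\}$. The cost of X is $w(X)$ plus the penalties of the terminals that r cannot reach in $G_X$.
- In the **strong version**, r and all terminals must lie in one strong component of $G_X$. The cost of X is $w(X)$.

A penalty on a paid vertex can be moved to a new free out-neighbour. Undirected NWPCST is the case in which arcs come in opposite pairs. We assume that $n\ge4$, that $1\le k\le n$, and that G has no loops or parallel arcs. Running times omit a polynomial in the encoding length of the numbers.

Fix a simple plane triangulation $\Delta$ on V that contains the underlying graph of G. Give its i-th edge the *length* $2^i$, and give each arc the length of its edge. Lengths serve only to break ties, since different edge sets have different lengths.

A *passage* is a directed path of G whose inner vertices are free. A single vertex is a passage. Let $P(u,v)$ be the shortest passage from u to v, if there is one. The *standard paths* are the edges of $\Delta$, the shortest paths of $\Delta$, and the paths $P(u,v)$ with directions ignored. There are $O(n^2)$ of them, and a subpath of a standard path is standard.

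For a set $\mathcal T$ of triangular faces of $\Delta$, let $\partial\mathcal T$ be the set of edges lying on exactly one triangle of $\mathcal T$. A vertex is *inside* if all its triangles belong to $\mathcal T$, and *outside* if none does. The remaining vertices are the endpoints of the edges of $\partial\mathcal T$.

Put $c=126$. The family $\mathcal W_m$ consists of all sets
$$\{v : v\text{ is inside }\mathcal T\}\cup L,$$
where $\partial\mathcal T$ is a symmetric difference of at most $c\sqrt m$ standard paths and L is a set of at most $c\sqrt m$ vertices. The boundary determines $\mathcal T$ up to complementation, so $\mathcal W_m$ can be listed in time $n^{O(\sqrt m)}$.

### 2.1 Algorithm

A *piece* is a tuple $(a,b,i,j)$ with vertices a, b and *ranks* $i,j\in\{1,\dots,12k\}$. We require that $a=b$ or that both vertices are free. There is also the *root piece* $(r,r,0,0)$. The weight of a piece is $w(a)$, and the piece is paid if a is paid.

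A *request* has the form $(v,\mathrm{in},h)$ or $(v,\mathrm{out},h)$ and carries a penalty. The piece $(a,b,i,j)$ *meets*

- the request $(v,\mathrm{in},h)$ if $i<h$ and there is a passage from a to v;
- the request $(v,\mathrm{out},h)$ if $j<h$ and there is a passage from v to b.

Requests arise in two ways.

- *Terminal requests* have $h=\infty$. In the tree version there is one request $(v,\mathrm{in},\infty)$ of penalty $\pi_v$ for every terminal v. Those of the strong version are defined in Appendix B.
- Every piece $(a,b,i,j)$ other than the root piece *issues* the request $(a,\mathrm{in},i)$. In the strong version it also issues $(b,\mathrm{out},j)$. Issued requests have infinite penalty.

The procedure $\mathrm{Solve}(m,\beta,F,U)$ receives a set F of pieces that are already fixed and a set U of requests. It returns a set $\mathcal A$ of pieces, at most $\beta$ of which are paid. The *value* of $\mathcal A$ is its total weight plus the penalties of all requests that belong to U or are issued by $\mathcal A$, and that no piece of $F\cup\mathcal A$ meets.

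The empty set is always a candidate, and for $m=0$ it is the only one. For $m\ge1$ the procedure tries every combination of the following choices.

1. Choose a set Z of at most $c\sqrt m$ pieces, and integers $\beta_1,\beta_2\ge0$ such that $\beta_1+\beta_2$ plus the number of paid pieces of Z is at most $\beta$.
2. Choose a set $W\in\mathcal W_m$.
3. Divide U, together with the requests issued by Z, into sets $U_1$ and $U_2$. A terminal request at v goes to $U_1$ if and only if $v\in W$. The issued requests are divided arbitrarily.

Each combination yields the candidate
$$Z\cup\mathrm{Solve}(\lfloor 2m/3\rfloor,\beta_1,F\cup Z,U_1)\cup\mathrm{Solve}(\lfloor 2m/3\rfloor,\beta_2,F\cup Z,U_2).$$
A candidate of least value is returned.

The algorithm calls $\mathrm{Solve}(12k,k,\emptyset,U_0)$, where $U_0$ is the set of terminal requests. It outputs the vertices of the paid pieces returned.

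### 2.2 Analysis

**Theorem 1.** *In the tree version the algorithm runs in time $n^{O(\sqrt k)}$ and finds a set of least cost among all sets of at most k paid vertices.*

We begin with the running time. Along a branch of the recursion m decreases geometrically. Hence F always has $O(\sqrt k)$ pieces, and U contains $O(\sqrt k)$ issued requests. A call with parameter m therefore tries $n^{O(\sqrt m)}2^{O(\sqrt k)}$ combinations. The depth is $O(\log k)$, so the total time is $n^{O(\sqrt k)}2^{O(\sqrt k\log k)}=n^{O(\sqrt k)}$.

The first lemma shows that the cost of the output is at most the value of the top call.

**Lemma 2.** *Let $\mathcal A$ be a set of pieces that meets all requests issued by its members, and let X be the set of vertices of its paid pieces. Let v be free. If $\mathcal A$ meets $(v,\mathrm{in},\infty)$, then r reaches v in $G_X$. In the strong version, if $\mathcal A$ meets $(v,\mathrm{out},\infty)$, then v reaches r in $G_X$.*

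*Proof.* A passage whose ends are in $G_X$ lies in $G_X$. Induction on i thus shows that r reaches a for every $(a,b,i,j)\in\mathcal A$, because only the root piece has rank 0. In the strong version, induction on j shows that b reaches r. Both statements follow. ∎

For the converse we describe a solution by pieces that occupy almost disjoint parts of the plane. A *leaf* of a rooted tree is a non-root vertex without children.

**Definition 3.** A *layout* of X consists of the following.

- A set $\mathcal P$ of at most $12k$ pieces, whose paid pieces are distinct vertices of X.
- A rooted tree $T_p\subseteq\Delta$ for each $p\in\mathcal P$.
- A *server* for every request issued by $\mathcal P$, and for every terminal request whose connection exists in $G_X$. The server is a piece of $\mathcal P$ that meets the request.

These must satisfy three conditions.

- **(L1)** The trees are vertex-disjoint, except that a vertex may lie in exactly two trees as a leaf of both. We call it a *shared leaf*.
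- **(L2)** In each tree, the path from any vertex to the root is a concatenation of at most two standard paths.
- **(L3)** If q serves a terminal request at v, then $v\in T_q$. If q serves a request issued by p, then some edge of $\Delta$ joins $T_p$ to $T_q$ and has no shared leaf as an endpoint.

The next lemma is the form of the Voronoi separator of [14] that we need. It is proved in Appendix A.

**Lemma 4.** *Let I be a nonempty set of at most m pieces of a layout. There are a set $W\in\mathcal W_m$ and a partition $I=Z\cup I_1\cup I_2$ such that*

1. *$|Z|\le c\sqrt m$ and $|I_1|,|I_2|\le 2m/3$;*
2. *the trees of $I_1$ are contained in W, and the trees of $I_2$ are disjoint from W;*
3. *no piece of $I_1$ serves a request issued by a piece of $I_2$, and conversely.*

**Lemma 5.** *If X has a layout and $|X|\le k$, then the value of the top call is at most the cost of X.*

*Proof.* Say that a call $\mathrm{Solve}(m,\beta,F,U)$ *fits* a set $I\subseteq\mathcal P$ if the following hold.

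- I has at most m pieces, and at most $\beta$ of them are paid.
- Every issued request in U was issued by a piece of $\mathcal P$.
- If a request in U or a request issued by I has a server, then that server is in $F\cup I$.

We prove by induction on m that the value returned by such a call is at most the weight of I plus the penalties of the requests of U that have no server. The top call fits $\mathcal P$, so this proves the lemma.

If I is empty, the empty candidate attains the bound. Otherwise take $Z,I_1,I_2,W$ from Lemma 4, and let $\beta_s$ be the number of paid pieces of $I_s$. Send an issued request to $U_1$ if its server is in $I_1$, and to $U_2$ otherwise.

By (L3) and item 2, a terminal request whose server is in $I_s$ goes to $U_s$. By item 3, the requests issued by $I_s$ have their servers in $F\cup Z\cup I_s$. Hence the two recursive calls fit $I_1$ and $I_2$.

The value of the resulting candidate is at most the weight of Z plus the two returned values. A request without a server goes to exactly one of the two calls. The bound follows. ∎

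It remains to construct a layout.

**Lemma 6.** *In the tree version, every set X of at most k paid vertices has a layout.*

*Proof.* Let B be the shortest-path arborescence from r in $G_X$, with respect to the lengths. Let M consist of r and the paid vertices of B. For $x\in M$ create the piece $(x,x,i,i)$, where i is the number of paid vertices on the path of B from r to x. Its tree is rooted at x and contains the free vertices whose nearest ancestor in M is x.

These trees partition $V(B)$, which gives (L1). The path from x to a vertex v of its tree is a passage. It is also a shortest path of $G_X$, so it equals $P(x,v)$. This gives (L2).

A reachable terminal is served by the piece whose tree contains it. The request issued by the piece of x is served by the piece whose tree contains the parent of x, which has rank $i-1$. Thus (L3) holds. ∎

Lemmas 2, 5 and 6 prove Theorem 1. Only Lemma 6 used the tree version. Appendix B constructs layouts for the strong version and so proves the following.

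**Theorem 7.** *In the strong version, a feasible set of least weight among those with at most k paid vertices can be found, or shown not to exist, in time $n^{O(\sqrt k)}$.*

## 3 Combination with splitting-off

In this section cycles are directed and parallel arcs are allowed. A *feedback set* is a set of vertices that meets every cycle.

**Theorem 8.** *Given a planar digraph with positive vertex weights and an integer k, we can find a feedback set of least weight among those with at most k vertices, or report that none exists, in deterministic time $2^{O(\sqrt k\log k)}n^{O(1)}$.*

Replacing every edge by two opposite arcs reduces planar Vertex Cover to this problem. So the Exponential Time Hypothesis excludes a running time of $2^{o(\sqrt k)}n^{O(1)}$, even for unit weights.

Duality turns DFVS into the strong version, and Theorem 7 then gives time $n^{O(\sqrt k)}$. The rest of the section reduces n to $k^{O(1)}$ without increasing k.

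### 3.1 Two planar digraphs

Let G be a strongly connected plane digraph with at least two vertices and no loops. We define a planar digraph H.

- Its free vertices are the faces of G, and its paid vertices are the vertices of G.
- For every arc of G, it has a *dual arc* from the face on the left of that arc to the face on the right.
- Every vertex of G is joined in both directions to each of its faces.

**Lemma 9.** *X is a feedback set of G if and only if all faces lie in one strong component of $H_X$.*

*Proof.* Suppose that a cycle C avoids X. There are faces on both sides of C, and each vertex of X has all its faces on one side. The dual arcs cross C in one direction only. So the faces are not strongly connected in $H_X$.

Conversely, suppose that they are not strongly connected. Choose a face that is not reachable from all faces, and let Y be the set of faces that reach it. No dual arc enters Y. Hence every arc of G that separates a face of Y from a face outside Y has Y on its left. Such arcs exist, and around each vertex they alternate between entering and leaving. So they contain a cycle. Every vertex of this cycle has a face in Y and a face outside Y, and therefore it is not in X. ∎

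The dual arcs form an acyclic digraph, because a dual cycle would give a directed cut of G. A face is *directed* if its boundary is a closed directed walk. The directed faces are exactly the sources and the sinks of this acyclic digraph. Every face lies on a path of dual arcs from a source to a sink. Thus it is enough to take the directed faces as terminals.

A corner of G is *mixed* if one of its two arcs enters the vertex and the other leaves it. The number $a(v)$ of mixed corners at v is even and positive. We call v *plain* if $a(v)=2$, and a *saddle* otherwise. The following is the usual index count.

**Fact 10.** *G has fewer saddles than directed faces.*

*Proof.* Let $b(f)$ be the number of corners of the face f that are not mixed. It is even, and it is zero exactly when f is directed. There are $2|E|$ corners in total, so Euler's formula gives
$$\sum_v\Big(\frac{a(v)}2-1\Big)=\sum_f\Big(1-\frac{b(f)}2\Big)-2 .$$
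The left side is at least the number of saddles. On the right, directed faces contribute 1 and other faces contribute at most 0. ∎

At a plain vertex v, the entering arcs are consecutive and so are the leaving arcs. The duals of each of these two blocks form a path from a face $L(v)$ to a face $R(v)$. These two faces contain the mixed corners, and every face at v lies on one of the two paths.

We may therefore delete all arcs of H at v except $R(v)\to v\to L(v)$. This does not change reachability among the faces in any $H_X$. From now on H denotes this smaller digraph, in which each plain vertex has exactly one entering and one leaving arc.

### 3.2 Bounding the number of directed faces

Now let G be the input digraph. To *take* a vertex means to put it into the solution, delete it, and decrease k by one. We reject if k becomes negative.

We repeatedly apply the first applicable rule below. Once Rule 1 is exhausted, every component is strongly connected and loopless. Faces refer to a separate embedding of each component. The boundary of a directed face contains a cycle, so every feedback set meets it.

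**Rule 1.** Delete isolated vertices and arcs that lie on no cycle. Take any vertex with a loop.

**Rule 2.** Suppose that two vertices u, v lie on at least $2k+3$ common directed faces. Draw a curve from u to v inside each of these faces. The curves cut the sphere into discs, and we call the part of the component in one disc a *lens*.

- If $k+1$ lenses contain a cycle avoiding u, take v.
- Otherwise, if $k+1$ lenses contain a cycle avoiding v, take u.
- Otherwise delete the arcs of every lens in which all cycles contain both u and v. Add the arcs $uv$ and $vu$ along one of the curves.

To justify Rule 2, note that different lenses share only u and v. In the first two cases we have $k+1$ cycles that are disjoint apart from the vertex taken, so that vertex is forced.

In the third case, a vertex other than u and v lies on at most two of the common directed faces. So every feedback set of size at most k contains u or v. After the change every feedback set contains u or v. Once one of them is deleted, each remaining cycle lies within a single lens, and that lens was not deleted. Hence the feedback sets of size at most k are unchanged.

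Each lens contains an arc, because the curves lie in different faces. At most $2k$ lenses are kept, so at least three are deleted and the number of arcs decreases.

**Rule 3.** Take any vertex v that lies on more than $k(2k+2)$ directed faces.

Since Rule 2 does not apply, each other vertex meets at most $2k+2$ of these faces. So v is forced.

The rules terminate in polynomial time. At the end k vertices can meet at most $k^2(2k+2)$ directed faces, and we reject if there are more. Together with Fact 10 this gives the following.

**Lemma 11.** *After the reduction, the components have $O(k^3)$ directed faces and $O(k^3)$ saddles in total.*

### 3.3 Splitting-off

Fix a component G of the reduced digraph and let H be as above. Call the directed faces and the saddles *anchors*.

For every ordered pair p, q of distinct anchors and every $j\in\{0,\dots,k\}$, consider the paths of H from p to q that have no saddle as an inner vertex and contain at most j plain vertices. If there are any, fix one whose plain vertices have the least total weight, and call it $Q(p,q,j)$. It can be found by dynamic programming.

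The *candidates* are the saddles and the plain vertices on these paths. By Lemma 11 there are $O(k^8)$ candidates.

We use the following case of Mader's theorem.

**Fact 12** (Mader [13]). *Let D be a strongly connected directed multigraph with at least three vertices. Let z be a vertex without loops whose in-degree equals its out-degree. Then the arcs entering z can be paired with the arcs leaving z so that the following operation preserves strong connectivity: replace each pair $xz,zy$ by an arc $xy$, and delete z.*

**Lemma 13.** *For every feedback set X of G with $|X|\le k$ there is a feedback set $X'$ of candidates with $|X'|\le|X|$ and $w(X')\le w(X)$.*

*Proof.* By Lemma 9, $H_X$ is strongly connected. We first make the in-degree equal to the out-degree at all its non-anchors. This already holds at the plain vertices.

If a non-directed face has too few entering arcs, add parallel copies of a path of dual arcs from a source to it. If it has too few leaving arcs, add copies of a path of dual arcs from it to a sink. These additions do not disturb the balance at other non-anchors. No arc at a plain vertex is copied.

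Now apply Fact 12 to the non-anchors one after another, discarding loops as they arise. At least two anchors remain throughout, namely a source and a sink. We obtain a strongly connected digraph on the directed faces and the saddles of X.

Each of its arcs $pq$ stands for a walk of $H_X$ whose inner vertices are not anchors. A plain vertex has only one entering arc, so it occurs at most once on all these walks together.

Replace the walk of each arc $pq$ by $Q(p,q,j)$, where j is the number of plain vertices on that walk. Let $X'$ consist of the saddles of X and the plain vertices on the new paths. Neither the size nor the weight has increased. The directed faces lie in one strong component of $H_{X'}$, so $X'$ is a feedback set. ∎

### 3.4 Combining the two algorithms

Delete from H all paid vertices that are not candidates. Let N consist of the candidates and the directed faces, so that $|N|=O(k^8)$. It remains to shrink the free part of H.

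Remove parallel arcs, break ties by lengths as in Section 2, and let $H'$ be the union of the shortest passages $P(u,v)$ over all $u,v\in N$. Any path of $H_X$ between vertices of N can be cut at its paid vertices into passages. So for every set X of candidates, reachability among the directed faces is the same in $H'_X$ as in $H_X$.

Suppose that two of these passages share free vertices x and y. They visit x and y in the same order, because the free part is acyclic. They also coincide between x and y, because shortest passages are unique.

A vertex outside N with in-degree at least two is therefore the first common free vertex of some two passages. Similarly, one with out-degree at least two is the last common free vertex of some two passages. There are $O(|N|^4)$ such vertices. Every other vertex outside N has one entering and one leaving arc, and we suppress it.

*Proof of Theorem 8.* Apply the rules of Section 3.2. For each component, the construction above takes polynomial time. It gives a planar instance of the strong version with $k^{O(1)}$ vertices. Its terminals are the directed faces, and we choose one of them as the root.

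By Lemmas 9 and 13, for each $j\le k$ an optimal solution of this instance with at most j paid vertices is an optimal feedback set of the component with at most j vertices. Theorem 7 finds it in time $k^{O(\sqrt k)}$. Finally, we distribute the budget among the components by dynamic programming and add the vertices taken by the rules. ∎

## A Adapted proof from [14]

We prove Lemma 4. As in the work of Marx and Pilipczuk, we extend the trees to Voronoi cells and separate the resulting diagram. We work with boundaries modulo 2, so degenerate diagrams need no special treatment.

Let $s=|I|$. Whenever two trees of I share a leaf, remove it from one of them. The trees are now disjoint. Join every vertex outside them to the nearest tree vertex by a shortest path of $\Delta$. These paths are unique, so we obtain a spanning forest $\Phi$ with one rooted component for each piece of I.

A *root path* is a path of $\Phi$ from a vertex to the root of its component. By (L2) it consists of at most three standard paths. It contains at most one of the shared leaves, because such a leaf can only be its first vertex in a tree of I.

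**The diagram.** Let D be the dual graph of $\Delta$ without the duals of the edges of $\Phi$. It is connected because $\Phi$ is a forest, and its degrees are at most three. It has $2n-4$ vertices and $3n-6-(n-s)$ edges, so $|E(D)|-|V(D)|=s-2$.

Each piece of I puts a mark on one triangle at the root of its tree. A triangle receives at most three marks. Repeatedly delete unmarked vertices of degree one from D, which does not change $|E|-|V|$.

In the remaining graph, call a vertex *key* if it is marked or has degree three. At most s vertices have degree one, so at most $3s$ have degree three. Hence there are at most $4s$ key vertices. Suppress all the others.

**The separator.** By the theorem of Lipton and Tarjan [10], a planar graph with $\nu$ vertices and nonnegative vertex weights has a partition $A,B,C$ with three properties: $|C|\le2\sqrt{2\nu}$, no edge joins A to B, and each of A and B has at most two thirds of the weight. Apply this to the key vertices, weighted by their marks. Then $|C|\le6\sqrt s$.

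Let $\mathcal T$ consist of the triangles in A, those suppressed on paths with an end in A, and the deleted triangles that hang from any of these. Every edge of D leaving $\mathcal T$ ends in C. So $\partial\mathcal T$ contains $q\le18\sqrt s$ edges that are not in $\Phi$.

Let J be the symmetric difference of these q edges and the $2q$ root paths of their endpoints. In J every non-root vertex has even degree, and in $\partial\mathcal T$ every vertex has even degree. So $J\mathbin\triangle\partial\mathcal T$ is a subforest of $\Phi$ in which only roots have odd degree. It must be empty, since a tree with an edge has two vertices of degree one.

Thus $\partial\mathcal T=J$. This is a symmetric difference of at most $7q\le c\sqrt m$ standard paths, and at most $2q$ shared leaves lie on it.

**The partition.** Let Z consist of the pieces whose component of $\Phi$ contains an endpoint of one of the q edges, and the pieces whose mark is in C. Then $|Z|\le54\sqrt s$.

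The component of any other piece avoids $\partial\mathcal T$. An inside vertex is never adjacent to an outside vertex, so this component is entirely inside or entirely outside. It is inside exactly when its mark is in A. Let $I_1$ and $I_2$ be the pieces of these two kinds. Item 1 of the lemma follows, and item 3 follows from (L3).

It remains to restore the shared leaves. A leaf removed from a tree of $I_1$ is adjacent to an inside vertex, so it is inside or lies on $\partial\mathcal T$. Let L be the set of those on $\partial\mathcal T$, and let W consist of L and the inside vertices. Then $W\in\mathcal W_m$, and W contains the trees of $I_1$.

A leaf removed from a tree of $I_2$ is adjacent to an outside vertex, so it is not inside. Moreover, a vertex of L belongs to one tree of $I_1$ and one tree of Z, and hence to no tree of $I_2$. This proves item 2. ∎

## B The algorithm for strongly connected subgraphs

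We prove Theorem 7. First contract every strong component of the subgraph induced by the free vertices. A contracted vertex is a terminal, or the root, if one of its members was. This preserves planarity and feasibility, and afterwards **every cycle contains a paid vertex**.

A *free path* is a directed path all of whose vertices are free. A terminal is *first* if no other terminal has a free path to it. It is *last* if it has no free path to another terminal. The terminal requests are $(t,\mathrm{in},\infty)$ for each first terminal t and $(t,\mathrm{out},\infty)$ for each last terminal t. All have infinite penalty.

Every terminal has a free path from a first terminal and a free path to a last terminal. By Lemma 2, an output of finite value is therefore feasible. By Lemma 5 it suffices to construct a layout for an optimal set X with $|X|\le k$. Optimality implies that X lies in the strong component of r in $G_X$.

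### B.1 The skeleton

**Lemma 14.** *$G_X$ has a strongly connected subgraph that contains $X\cup\{r\}$ and satisfies $|E|-|V|\le2k-1$. The same holds inside every strongly connected subgraph of $G_X$ that contains $X\cup\{r\}$.*

*Proof.* We start from r and add ears. An ear is a path whose ends are in the current subgraph and whose inner vertices are new. Its two ends may coincide. Each ear increases $|E|-|V|$ by one. So it is enough to show that at most two ears suffice to gain a vertex of X.

Let $K_0$ be the current subgraph and let $x\in X$ be outside it. Take a path P from $K_0$ to x and a path Q from x to $K_0$, each meeting $K_0$ only once. Let u be the last vertex of Q outside $K_0$ that lies on P. Then P up to u, followed by Q from u, is an ear. Add it to obtain $K_1$. If it has an inner vertex in X, we are done.

Otherwise $x\notin K_1$. Let v be the first vertex of Q in $K_1$. It comes no later than u on Q. Hence it lies on P, after the first vertex of P and no later than u.

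The walk $P[u,x]\,Q[x,v]$ has all its inner vertices outside $K_1$. Shortcutting repeated inner vertices turns it into a second ear. This ear and $P[v,u]$ form a cycle, which contains a vertex of X. That vertex is not on $P[v,u]$, so it is an inner vertex of the second ear. ∎

Let K be a strongly connected subgraph of $G_X$ that contains $X\cup\{r\}$ and has the least total length. By Lemma 14, $|E(K)|-|V(K)|\le2k-1$. So K has at most $4k-2$ vertices of total degree at least three.

Let M consist of these vertices, X and r. Then $|M|\le5k-1$. The components of $K-M$ are free paths, and there are at most $|E(K)|-|V(K)|+|M|\le7k-2$ of them.

A component that runs from a to b equals $P(a,b)$. Otherwise we could replace it by $P(a,b)$ and obtain a shorter strongly connected subgraph containing M.

Call these components and the single vertices of M *segments*. There are fewer than $12k$ segments, and they partition $V(K)$. An arc of K between two segments goes from the last vertex of one to the first vertex of the other.

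### B.2 The layout

**Pieces.** Contract the segments in K. For a segment from a to b create the piece $(a,b,i,j)$. Here i is its distance from r in the contracted digraph and j is its distance to r, both counted in arcs.

Its two issued requests are served by its predecessor and its successor on such shortest paths. These pieces have smaller ranks, and the required passages run along their segments and one arc of K.

**Terminals.** A terminal request at a vertex of K is served by the piece of that vertex's segment.

For each first terminal t outside K, take the shortest passage from $V(K)$ to t. It exists because r reaches t in $G_X$ and $X\subseteq V(K)$. Only its initial vertex lies in K. We let the piece containing that vertex serve $(t,\mathrm{in},\infty)$.

Shortest passages are unique, so two of these passages coincide up to any vertex that they share outside K. Hence they form a forest $F^+$ hanging from K. In the same way, the shortest passages from the last terminals to $V(K)$ form a forest $F^-$ and determine the servers of the out-requests.

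**Lemma 15.** *A vertex outside K that lies in both $F^+$ and $F^-$ is a leaf of both.*

*Proof.* Let v lie on the passage to a first terminal t and on the passage from a last terminal $t'$. This gives a walk of free vertices from $t'$ through v to t. Since t is first, $t'=t$. Since there is no free cycle, $v=t$. This holds for every such pair of passages through v, so v is an end of all of them. ∎

**Trees.** The tree of a piece $(a,b,i,j)$ is rooted at a. It consists of the segment and the parts of $F^+$ and $F^-$ that hang from it. If a common leaf of $F^+$ and $F^-$ hangs from the same segment in both forests, we omit its edge in $F^-$.

Lemma 15 gives (L1). A path to the root consists of a subpath of a shortest passage followed by a subpath of $P(a,b)$, which gives (L2). The first part of (L3) holds by the choice of servers. The second holds because the arcs of K between segments do not involve shared leaves.

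Thus X has a layout, and Theorem 7 follows. ∎
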